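\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\DT}{\mathrm{DTIME}(n^{O(\log^* n)})}

\begin{document}

\title{Limits of Approximation for Preemptive Job Shops with Few Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum makespan of a preemptive job shop can be approximated within $2+\varepsilon$ on any fixed number of machines, and within $1.45$ on two machines. On three or more machines an approximation scheme is known to be unlikely. This leaves two questions open: whether the two-machine problem has a polynomial-time approximation scheme, and whether the factor $2$ can be lowered for all fixed numbers of machines.

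We answer both in the negative, unless $\NP\subseteq\DT$. The two-machine problem cannot be approximated within some constant greater than $1$. For every $\varepsilon>0$ there is a fixed number of machines on which the problem cannot be approximated within $2-\varepsilon$, so the known factor is best possible. The factor $2-\varepsilon$ is NP-hard if the number of machines may grow as an iterated logarithm of the instance size. The proofs use critical jobs that leave free intervals on a geometric hierarchy of scales. The scales act as labels, and a job with the wrong label fits into these intervals only at a cost in makespan, however often it is preempted.
\end{abstract}

\section{Introduction}

We study the approximability of the makespan in preemptive job shops with a fixed number of machines, the problem $Jm|pmtn|C_{\max}$ in the three-field notation. Each job is a chain of operations on prescribed machines and may return to a machine any number of times. Lenstra and Rinnooy Kan \cite{LR} show that the problem is strongly NP-hard for $m=2$. When both $m$ and the number of operations per job are fixed, Shmoys, Stein and Wein \cite{SSW} give a $(2+\varepsilon)$-approximation, and Jansen, Solis-Oba and Sviridenko \cite{JSS} give a polynomial-time approximation scheme (PTAS). The approximability of job shops without these restrictions is one of the ten open problems of Schuurman and Woeginger \cite{SW99}.

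For jobs with arbitrarily many operations, Sevastianov and Woeginger \cite{SW98} obtain the ratio $3/2$ on two machines, and Anderson, Jayram and Kimbrel \cite{AJK} give another algorithm with this ratio. Bansal, Kimbrel and Sviridenko \cite{BKS} use randomization to reach $1.45$ for $m=2$, $2+\varepsilon$ for every fixed $m$, and $O(\log m/\log\log m)$ in general. To our knowledge these ratios have not been improved.

The known lower bounds are far from them. When $m$ is part of the input, Williamson et al.\ \cite{W} prove that ratios below $5/4$ are NP-hard for operations of unit length. Guruswami, Ren and Tang \cite{GRT} prove inapproximability results for a generalization in which the chains are replaced by arbitrary precedence constraints. The work closest to ours is that of Mastrolilli and Svensson \cite{MS}. They show that, unless NP has quasi-polynomial algorithms, there is no PTAS for two machines \emph{without} preemption or for \emph{three} machines with preemption. They also obtain super-constant lower bounds, but only for nonpreemptive shops with many machines. Thus $J2|pmtn|C_{\max}$ is the one case in which the existence of a PTAS is undecided, and for larger fixed $m$ the best ratio could lie anywhere between a constant close to $1$ and $2$.

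A related construction appears in the paper of Chen, Coffman, Dereniowski and Kubiak \cite{CCDK} on preemptive schedules for two identical processors. They cut a schedule into blocks, record only how much of each job a block contains, and find that the lengths of the pieces are governed by a geometric hierarchy of scales. To show that many preemptions can be necessary, they build a critical chain that leaves idle intervals of geometrically decreasing lengths, and add a job that must be cut to fit them. In our instances too, a critical chain can impose a scale on the rest of a preemptive schedule. Here the scales carry information.

We prove that $J2|pmtn|C_{\max}$ has no PTAS (Theorem~\ref{thm:two}), and that no ratio below $2$ can be achieved for all fixed $m$ (Theorem~\ref{thm:many}). Both results assume that $\NP\not\subseteq\DT$, which is weaker than the assumption of \cite{MS} but stronger than $\mathrm P\ne\NP$. For slowly growing $m$ we prove that the ratio $2-\varepsilon$ is NP-hard (Theorem~\ref{thm:np}), which improves on $5/4$.

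Several ingredients are borrowed. Jobs that alternate between machines at widely different frequencies were introduced by Feige and Scheideler \cite{FS}. Mastrolilli and Svensson \cite{MS} use them for hardness proofs, and for few machines they start, as we do in Section~\ref{sec:two}, from graphs of degree three. The view of a two-machine shop as the matching of short strings against a long one appears in \cite{BKS}. Our encodings concatenate Reed--Solomon codes \cite{Forney}, used as set systems with small intersections as in \cite{NW}.

\section{Method and results: An overview}

Our instances have a few long jobs, called \emph{backbones}, and many \emph{fillers}. A filler spells a word. A backbone spells a \emph{template}, which is a sequence of sets of symbols. The machines are arranged so that a filler and a backbone can advance together without loss only if the symbol of the filler belongs to the current set of the backbone. The measure of failure is the \emph{mismatch}, defined in Section~\ref{sec:timings}.

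A fixed number of machines can test only a fixed alphabet in a direct way, while our reductions need polynomially many symbols. Proposition~\ref{pro:encode} bridges this gap. It replaces a symbol by a periodic word over a much smaller alphabet and nearly preserves the mismatch. Each application costs a polynomial factor in length, and $\log^*n$ applications reach an alphabet of constant size.

On two machines even a fixed alphabet is an obstacle, because preemption makes the comparison of scales one-sided. Short operations cannot fill the intervals left by a backbone with long operations, but long operations can be cut to fit any finer pattern. In Section~\ref{sec:two} we therefore give each letter two scales, and nest the pairs. Of two different letters, one is too fine for the other in its small scale, and the other is too fine for the first in its large scale. This gives a test of equality (Lemma~\ref{lem:block}), and a reduction from vertex cover yields Theorem~\ref{thm:two}.

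With one backbone we obtain only a small gap. In Section~\ref{sec:many} we use $k$ backbones and reduce from label cover. The labels on one side are the offsets of the fillers, and the labels on the other side are the offsets of the backbones relative to one another. If a good labeling exists, then each filler symbol can be matched with all $k$ templates at once. If not, then few symbols are matched even with two (Proposition~\ref{pro:templates}). Some backbone must then wait for almost all the work of the fillers, and the makespan nearly doubles. Section~\ref{sec:np} stops the encoding early to obtain a polynomial reduction.

\section{Words, templates and encodings}

\subsection{Preliminaries}

A \emph{job} is a sequence of operations, each with a machine and a positive integer length. In a \emph{schedule}, a machine processes at most one job at a time, and each operation starts only after the preceding operation of its job is complete. Operations may be interrupted at arbitrary times. The \emph{size} of an instance is the total length of its operations, so our lower bounds hold even for unary input. We write $[p]=\{1,\ldots,p\}$. Logarithms are binary, $\log^{(r)}$ is the $r$-fold logarithm, and $\log^*n$ is the least $r$ with $\log^{(r)}n\le1$.

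We rely on two standard consequences of the PCP theorem \cite{AS,ALMSS}.

\begin{fact}[Vertex cover \cite{PY,AK}]\label{fact:vc}
There is $\delta\in(0,1)$ for which the following is NP-hard. Given a graph with $n$ vertices and maximum degree at most $3$, and an integer $\kappa\le n$, distinguish the \emph{positive} case, in which some vertex cover has at most $\kappa$ vertices, from the \emph{negative} case, in which every vertex cover has more than $\kappa+\delta n$ vertices.
\end{fact}

\begin{fact}[Label cover \cite{Raz}]\label{fact:lc}
For every $\delta>0$ there are integers $A,B\ge2$ for which the following is NP-hard. We are given a bipartite graph $(U,V,E)$ and maps $\pi_e\colon[A]\to[B]$ for $e\in E$. Labels $a_u\in[A]$ and $b_v\in[B]$ \emph{satisfy} an edge $e=uv$ if $\pi_e(a_u)=b_v$. Distinguish the \emph{positive} case, in which some labeling satisfies all edges, from the \emph{negative} case, in which every labeling satisfies at most $\delta|E|$ edges.
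\end{fact}

\subsection{Timings, blocks and mismatch}\label{sec:timings}

Let $f=x_1\cdots x_p$ be a word over an alphabet $\Sigma$. We lay $f$ along $[0,p)$, so that the \emph{points} of $[j-1,j)$ carry the symbol $x_j$. A \emph{timing} of $f$ is a nondecreasing map that assigns a nonnegative time to each point.

A \emph{template} of length $N$ and width $A$ is a sequence $\cT=(Z_1,\ldots,Z_N)$ of subsets of $\Sigma$, each with at most $A$ elements. A \emph{timing} of $\cT$ is a sequence $0=\theta_0\le\theta_1\le\cdots\le\theta_N$. The interval $[\theta_{i-1},\theta_i)$ is the $i$-th \emph{block}, and its \emph{current set} is $Z_i$. The \emph{final block} starts at $\theta_N$, and its current set is empty.

Given both timings, a point of $f$ is \emph{matched} if its symbol belongs to the set that is current at its time. The \emph{mismatch} $\mis(f,\cT)$ is the measure of the unmatched points. Monotonicity gives the following observation, which we use throughout.

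\begin{observation}\label{obs:two}
The points of a word whose times lie in a given time interval form an interval. Hence, if the word is cut into consecutive pieces in any way, then these points make up a number of whole pieces and parts of at most two further pieces.
\end{observation}

\subsection{Reducing the alphabet}

An \emph{encoding} of length $\ell$ is a map $\varphi$ from $\Sigma$ to words of length $\ell$ over another alphabet, whose elements we call \emph{letters}. The word $\varphi f$ is obtained by replacing each symbol $x$ of $f$ with $\varphi(x)$. The template $\varphi\cT$ is obtained by replacing each set $Z$ with the $\ell$ sets $\{\varphi(x)_j: x\in Z\}$, $j=1,\ldots,\ell$. This does not increase the width.

Timings of $\varphi f$ and $\varphi\cT$ induce timings of $f$ and $\cT$. The point $z$ of $f$ gets the time of the point $\ell z$ of $\varphi f$, and $\ell$ consecutive blocks of $\varphi\cT$ form a block of $\cT$. Whenever we compare the two mismatches, we use the induced timings.

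\begin{proposition}\label{pro:encode}
For every $A\ge1$ and $\gamma\in(0,1)$ there is a constant $L$ with the following property. For every alphabet of size $n\ge2$ and every $\eta\in(0,1)$ there is an encoding $\varphi$ with at most $L$ letters and length $\ell\le(n/\eta)^{O(\log^*n)}$, computable in time polynomial in $n$ and $\ell$, such that
\begin{equation}\label{eq:encode}
\frac{\mis(\varphi f,\varphi\cT)}{\ell}\ \ge\ (1-\gamma)\mis(f,\cT)-\eta N
\end{equation}
for every word $f$, every template $\cT$ of length $N$ and width $A$, and all timings.
\end{proposition}

The proof repeats the following step.

\begin{lemma}\label{lem:step}
Let $q$ be a power of $4$ with $\sqrt q\ge A$, let $|\Sigma|\le q^{\sqrt q}$, and let $Q$ be a positive integer. There is an encoding $\varphi$ with $q^2$ letters and length $qQ$ such that, for $f$ and $\cT$ as above,
\[
\frac{\mis(\varphi f,\varphi\cT)}{qQ}\ \ge\ \Bigl(1-\frac{A}{\sqrt q}\Bigr)\mis(f,\cT)-\frac{2N}{Q}.
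\]
\end{lemma}

\begin{proof}
Identify the symbols with distinct polynomials of degree less than $\sqrt q$ over the field $\mathbb F_q$. The \emph{period} of $x$ is the word that lists the $q$ letters $(\alpha,x(\alpha))$, $\alpha\in\mathbb F_q$, in a fixed order of $\alpha$. Let $\varphi(x)$ consist of $Q$ periods. Each period corresponds to a piece of $f$ of measure $1/Q$.

Consider the $i$-th block of $\cT$, and let $x\notin Z_i$. The polynomial $x$ agrees with each member of $Z_i$ on fewer than $\sqrt q$ arguments. So at least $q-A\sqrt q$ letters of its period belong to none of the sets that replace $Z_i$. If a whole period of $x$ falls in the block, then these letters are unmatched in $\varphi f$. By Observation~\ref{obs:two}, whole periods account for all the unmatched points of $f$ in the block, except for measure at most $2/Q$. In the final block all points are unmatched, both in $f$ and in $\varphi f$. Summing over the blocks gives the inequality.
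\end{proof}

\subsubsection*{Proof of Proposition~\ref{pro:encode}}

Let $q_0\ge16$ be a power of $4$ with $2A/\sqrt{q_0}\le\gamma$, and put $L=q_0^2$. Define $q_{j+1}=q_j^{\sqrt{q_j}/2}$. Each $q_j$ is a power of $4$, and
\begin{equation}\label{eq:tower}
\sqrt{q_{j+1}}\ \ge\ 2^{\sqrt{q_j}}\ \ge\ 2\sqrt{q_j}.
\end{equation}
In particular, $\sum_j A/\sqrt{q_j}\le\gamma$. Lemma~\ref{lem:step} with $q=q_j$ turns an alphabet of size at most $q_{j+1}^2$ into one of size $q_j^2$.

Let $t$ be the least index with $q_t^2\ge n$. By \eqref{eq:tower}, $t\le\log^*n$. Apply the lemma with $q=q_{t-1},\ldots,q_0$ in turn, each time with $Q=\lceil 2n/\eta\rceil$, and let $\varphi$ be the composition. All the fields used have fewer than $n$ elements. Hence $\ell\le(nQ)^t$, and $\varphi$ can be computed in the stated time.

Divide the mismatch at each stage by the length of the encoding applied so far. The length of the template, divided in the same way, is always $N$. Thus the step with $q_j$ loses at most a factor $1-A/\sqrt{q_j}$ and an additive term $2N/Q$. The product of the factors is at least $1-\gamma$, and the additive terms total at most $2tN/Q\le\eta N$. This proves \eqref{eq:encode}. \qed

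\section{Waves on two machines}\label{sec:two}

In this section the machines are $0$ and $1$. A binary word describes a job: each maximal \emph{run} of equal digits is an operation on that machine, of length equal to that of the run. We write $\bar w$ for the complement of $w$. The jobs $w$ and $\bar w$ can be processed side by side with no idle time.

\subsection{Definitions and basic properties}\label{sec:waves}

Fix integers $L\ge1$ and $Q\ge2$, and put $H=2Q^{2L-1}$. A \emph{cycle of scale} $r$ is the word $0^r1^r$. For $r\in\{1,Q,\ldots,Q^{2L-1}\}$, the \emph{wave} $W(r)$ is the word of length $H$ made of cycles of scale $r$. For each letter $i\in[L]$ define
\[
w_i=\bigl(W(Q^{i-1})\,W(Q^{2L-i})\bigr)^Q .
\]
Thus $w_i$ has length $\lambda=2HQ$ and consists of $Q$ \emph{periods}, each made of a \emph{fine} wave and a \emph{coarse} wave. Every fine scale is smaller than every coarse scale. As $i$ grows, the fine scale increases and the coarse scale decreases.

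Take $K$ words over $[L]$ and a template whose sets are singletons. Each word gives a \emph{filler}, by replacing every letter $i$ with $w_i$. The template gives the \emph{backbone}, by replacing every set $\{i\}$ with $\bar w_i$. A schedule of these jobs defines timings: a point of a word gets the time at which the corresponding point of its filler is processed, and a block ends when the backbone completes the corresponding $\bar w_i$.

A moment before the end of the schedule is \emph{productive} if the backbone and a filler are both being processed, and \emph{wasted} otherwise. Let $X(I)$ be the wasted time in a set $I$ of moments.

\begin{lemma}\label{lem:fill}
If the backbone receives $b$ units of processing in $I$, then the fillers together receive between $b-X(I)$ and $b+2X(I)$ units in $I$.
\end{lemma}

\begin{proof}
The productive time in $I$ lies between $b-X(I)$ and $b$. The fillers occupy exactly one machine at productive moments and at most two at wasted ones.
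\end{proof}

The next lemma says that the intervals left by long operations cannot be filled with short ones.

\begin{lemma}\label{lem:run}
Let $I$ be a time interval in which the backbone processes one run of length $r$ and nothing else. Then cycles of scale at most $r/Q$ receive at most $2X(I)+2Kr/Q$ units of processing in $I$.
\end{lemma}

\begin{proof}
Say that the run is on machine $0$; the other case is symmetric. Whenever a filler uses machine $0$ in $I$, the backbone waits. So the fillers receive at most $X(I)$ units there. A whole cycle uses the two machines equally. By Observation~\ref{obs:two}, each filler has at most two incomplete cycles in $I$, and one of scale at most $r/Q$ uses machine $1$ for at most $r/Q$ units. Hence the cycles in question receive at most $X(I)+2Kr/Q$ units on machine $1$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $I$ be a block with current set $\{i\}$. Then the words $w_j$ with $j\ne i$ together receive at most $12X(I)+9K\lambda/Q$ units of processing in $I$.
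\end{lemma}

\begin{proof}
Write $X=X(I)$ and $\Delta=K\lambda/Q=2KH$. Let $F_<$ and $G_<$ be the amounts of processing that the fine and the coarse waves, respectively, of the words $w_j$ with $j<i$ receive in $I$. Let $F_i$ and $G_i$ be the corresponding amounts for $w_i$. A whole period contributes equally to the fine and the coarse amount. Each filler has at most two incomplete periods in $I$, and each of them contributes a difference of at most $H$. Therefore
\begin{equation}\label{eq:balance}
G_<\le F_<+\Delta\qquad\text{and}\qquad F_i\ge G_i-\Delta .
\end{equation}

Cut $I$ at the completion times of the runs of the backbone. These runs have total length $\lambda$, and each has length at least $Q^{i-1}$. The cycles counted in $F_<$ have scale at most $Q^{i-2}$. Summing Lemma~\ref{lem:run} over all the runs gives $F_<\le2X+2\Delta$. By \eqref{eq:balance},
\[
G_<\le 2X+3\Delta .
\]

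Now consider only the runs in the coarse waves of the backbone. Each has length $Q^{2L-i}$, and their total length is $\lambda/2$. By Lemma~\ref{lem:fill}, the fillers receive at least $\lambda/2-X$ units in the corresponding intervals. By Lemma~\ref{lem:run}, at most $2X+\Delta$ of these units go to cycles of scale less than $Q^{2L-i}$. All other cycles lie in coarse waves of words $w_j$ with $j\le i$. Hence $G_<+G_i\ge\lambda/2-3X-\Delta$, and so
\[
G_i\ge\lambda/2-5X-4\Delta .
\]
By \eqref{eq:balance}, $F_i+G_i\ge\lambda-10X-9\Delta$. By Lemma~\ref{lem:fill}, the fillers receive at most $\lambda+2X$ units in all of $I$. Subtracting gives the lemma.
\end{proof}

\subsection{Filling a backbone with a vertex cover}

Take an instance of Fact~\ref{fact:vc}, with edges $e_1,\ldots,e_\mu$, where $1\le\mu\le3n/2$. The symbols are the edges and one more symbol $*$. There are $K=n+\mu$ words:
\begin{itemize}
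\item for each vertex, the symbol $*$ followed by the incident edges in order of their indices;
\item for each edge, the word consisting of that edge alone.
\end{itemize}
The template $\cT$ consists of singletons. Written without braces, it has the four parts
\[
*^{\kappa},\qquad e_1e_1e_2e_2\cdots e_\mu e_\mu,\qquad *^{\,n-\kappa},\qquad e_1e_2\cdots e_\mu .
\]
Its length is $N=n+3\mu\le11n/2$, and this is also the total length of the words.

Put $\varepsilon=\delta/900$. Encode the words and the template by Proposition~\ref{pro:encode}, with $A=1$, $\gamma=1/2$ and $\eta=\varepsilon/K$. Then form the fillers and the backbone as in Section~\ref{sec:waves}, with $Q=\lceil9K/\varepsilon\rceil$. Since $L$ is a constant, $\lambda$ is polynomial in $n$, and the instance has size $n^{O(\log^*n)}$. For the rest of this section we take $\ell\lambda$, the processing time of one symbol, as the unit of time.

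\begin{lemma}\label{lem:yes2}
In the positive case there is a schedule of makespan $N$ in which no operation is interrupted.
\end{lemma}

\begin{proof}
Take a vertex cover $U$ with exactly $\kappa$ vertices. Run the backbone without waiting, and alongside each position of $\cT$ run one equal symbol of a filler, as follows. The first part takes the symbols $*$ of the vertices in $U$, and the third part takes those of the other vertices.

If both ends of an edge $e$ are in $U$, then their copies of $e$ go to the second part, and the word $e$ goes to the fourth. Otherwise exactly one end is in $U$. Its copy and the word $e$ go to the second part, and the copy of the other end goes to the fourth. Every word is processed in order, and the filler always uses the machine that the backbone leaves free. Each $w_i$ begins with $0$ and ends with $1$, so no run extends over two symbols.
\end{proof}

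\begin{lemma}\label{lem:no2}
If there is a schedule of makespan at most $(1+\varepsilon)N$, then the graph has a vertex cover with at most $\kappa+\delta n$ vertices.
\end{lemma}

\begin{proof}
The backbone is not being processed for at most $\varepsilon N$ time, in which the fillers receive at most $2\varepsilon N$. So the productive time is at least $(1-2\varepsilon)N$, and the total wasted time $X$ is at most $3\varepsilon N$.

Sum Lemma~\ref{lem:block} over the blocks of $\varphi\cT$, and use Lemma~\ref{lem:fill} for the final block. This gives
\[
\sum_f\frac{\mis(\varphi f,\varphi\cT)}{\ell}\ \le\ 12X+\frac{9KN}{Q}\ \le\ 12X+\varepsilon N .
\]
By \eqref{eq:encode}, the total mismatch $Y=\sum_f\mis(f,\cT)$ satisfies
\[
Y\le2(12X+\varepsilon N+K\eta N)\le76\varepsilon N .
\]

Let $U$ be the set of vertices whose fillers have completed the symbol $*$ by the end of the second part of $\cT$. In the first part the fillers receive at most $\kappa+2X$, by Lemma~\ref{lem:fill}. In the second part all work on $*$ is unmatched. Hence $|U|\le\kappa+2X+Y$.

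Let $e$ be an edge with no end in $U$, and let $X_e$ be the wasted time in its two blocks in the second part. By Lemma~\ref{lem:fill}, the fillers receive at least $2-X_e$ in these blocks. At most $1$ of this is matched, since only the word $e$ can supply the symbol $e$ there. So the mismatch in these blocks is at least $1-X_e$. It follows that there are at most $X+Y$ such edges. Adding one end of each to $U$ gives a vertex cover of size at most
\[
\kappa+3X+2Y\le\kappa+161\varepsilon N\le\kappa+\delta n . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:two}
There is $\varepsilon>0$ such that $J2|pmtn|C_{\max}$ has no polynomial-time $(1+\varepsilon)$-approximation algorithm, unless $\NP\subseteq\DT$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:yes2} and~\ref{lem:no2}, such an algorithm returns a makespan of at most $(1+\varepsilon)N$ in the positive case of Fact~\ref{fact:vc}, and a larger one in the negative case. Building the instance and running the algorithm take time $n^{O(\log^*n)}$.
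\end{proof}

Lemma~\ref{lem:yes2} uses no preemption, while Lemma~\ref{lem:no2} allows it. Also, the size of the instance is quasi-polynomial. This gives the following.

\begin{corollary}\label{cor:two}
Theorem~\ref{thm:two} also holds for the nonpreemptive problem $J2||C_{\max}$. Neither problem has a quasi-polynomial-time approximation scheme, unless NP has quasi-polynomial algorithms.
\end{corollary}

\section{Several backbones}\label{sec:many}

We first construct words and $k$ templates from an instance of label cover, and then turn them into jobs.

\subsection{Labels as offsets}

An \emph{alignment} of a family of words and templates \emph{in $s$ slots} assigns a slot from $[s]$ to every position of every word and every template, so that:
\begin{itemize}
\item the slots increase strictly along each word and along each template;
\item no slot holds two positions of words;
\item if a slot holds a position of a word, then it holds a position of every template, and the set at each of these positions contains the symbol of the word.
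\end{itemize}

\begin{proposition}\label{pro:templates}
Let $k\ge3$, and take an instance of Fact~\ref{fact:lc} with $\delta=1/(16k^2)$. In polynomial time one can construct words $f_u$, $u\in U$, of total length $\Phi$ over an alphabet of size $\Phi$, and templates $\cT_1,\ldots,\cT_k$ of width $A$ and common length $N$, where $\Phi\le N\le4\Phi$, such that:
\begin{enumerate}
\item[(i)] in the positive case there is an alignment in $(1+1/k)^2\Phi$ slots;
\item[(ii)] in the negative case all timings satisfy $\sum_{t=1}^k\sum_{u\in U}\mis(f_u,\cT_t)\ge(k-2)\Phi$.
\end{enumerate}
\end{proposition}

We give the construction and two lemmas, and then the proof. Fix an order on $V$ and on $E$, and define the constants
\[
\Gamma=k^2,\qquad R=k\Gamma A,\qquad D=B^{k+1},\qquad S=2kD .
\]
The symbols are the triples $(\rho,e,\tau)\in[R]\times E\times[S]$, so $\Phi=RS|E|$. We call $\rho$ the \emph{round} of the symbol. The word $f_u$ lists the symbols $(\rho,uv,\tau)$ with $uv\in E$ in lexicographic order of $(\rho,v,\tau)$. Thus every symbol occurs exactly once in the family of words.

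The positions of $\cT_t$ are the quadruples $(r,v,\sigma,e)$ in lexicographic order, where $r\in[R+\Gamma A]$, $v\in V$, $\sigma\in[S+D]$, and $e$ is an edge at $v$. We call $r$ the \emph{round} and $\sigma$ the \emph{row} of the position. The set at this position consists of those triples
\begin{equation}\label{eq:sets}
\bigl(r-\Gamma a,\ e,\ \sigma-B^t\pi_e(a)\bigr),\qquad a\in[A],
\end{equation}
that are symbols. The width is $A$, and $N=(R+\Gamma A)(S+D)|E|$ lies between $\Phi$ and $4\Phi$.

\begin{lemma}\label{lem:align}
If labels $a_u$ and $b_v$ satisfy all edges, then there is an alignment in $(1+1/k)^2\Phi$ slots.
\end{lemma}

\begin{proof}
Let the slots be the quadruples $(r,v,\sigma,e)$ as above, but with $\sigma\in[S+2D]$. There are $(R+\Gamma A)(S+2D)|E|=(1+1/k)^2\Phi$ of them. Put
\begin{align*}
&\text{the position }(r,v,\sigma,e)\text{ of }\cT_t&&\text{in the slot }(r,\,v,\,\sigma+D-B^tb_v,\,e),\\
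&\text{the symbol }(\rho,e,\tau)\text{, where }e=uv,&&\text{in the slot }(\rho+\Gamma a_u,\,v,\,\tau+D,\,e).
\end{align*}
These slots exist because $B^tb_v\le D$. They increase along each word and each template, and distinct symbols get distinct slots. The slot of $(\rho,e,\tau)$ holds the position $(\rho+\Gamma a_u,v,\tau+B^tb_v,e)$ of $\cT_t$. Since $\pi_e(a_u)=b_v$, the triple \eqref{eq:sets} for this position and $a=a_u$ is $(\rho,e,\tau)$.
\end{proof}

\begin{lemma}\label{lem:double}
Assume the negative case, fix any timings, and let $s<t$. The points that are matched both by $\cT_s$ and by $\cT_t$ have total measure at most $2\Phi/k^2$.
\end{lemma}

\begin{proof}
Call a symbol \emph{double} if one of its points is matched by both templates. It suffices to count the double symbols. Let $r$ and $r'$ be the current rounds of $\cT_s$ and $\cT_t$ at a time when neither is in its final block. Both are nondecreasing in time and are at most $2R$. So the pair $(r,r')$ takes at most $4R$ values, each during a time interval that we call an \emph{epoch}.

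Fix an epoch. A round $\rho$ of $f_u$ is \emph{relevant} if one of its points has its time in the epoch and $(r-\rho)/\Gamma\in[A]$. By \eqref{eq:sets}, a point that is matched by $\cT_s$ in the epoch lies in a relevant round. If $f_u$ has relevant rounds, call the first one \emph{principal}, and let $a_u=(r-\rho)/\Gamma$ for this round $\rho$. Otherwise choose $a_u$ arbitrarily.

Between two relevant rounds of the same epoch, $f_u$ advances by at least $\Gamma$ rounds. It advances by at most $R$ rounds over all epochs. Hence at most $R/\Gamma$ of its rounds are ever relevant without being principal. Over all $u$, such rounds contain at most $\Phi/\Gamma$ symbols.

It remains to count the symbols of principal rounds that are matched by both templates during the epoch. For $v\in V$ put
\[
g_v=\max_{b\in[B]}\bigl|\{e=uv\in E:\pi_e(a_u)=b\}\bigr| .
\]
Giving each $v$ a label that attains this maximum shows that $\sum_vg_v\le\delta|E|$.

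Let $(\rho,e,\tau)$, with $e=uv$, be one of the symbols to be counted. When it is matched by both templates, both are at the vertex $v$. By \eqref{eq:sets}, their rows are
\[
\sigma=\tau+B^sb\qquad\text{and}\qquad\sigma'=\tau+B^tb',
\]
where $b=\pi_e(a_u)$ and $b'\in[B]$. The difference $\sigma-\sigma'$ determines $b$. Indeed, if $B^sb-B^tb'=B^sc-B^tc'$ with $c,c'\in[B]$, then $B$ divides $b-c$, and so $b=c$. Hence $(\sigma,\sigma')$ determines both $b$ and $\tau$. The round $\rho$ is the principal round of $f_u$, so each edge gives at most one symbol, and the pair $(\sigma,\sigma')$ accounts for at most $g_v$ symbols.

While both templates are at $v$ in this epoch, $\sigma$ and $\sigma'$ are nondecreasing and at most $2S$. So the pair takes at most $4S$ values, and the epoch contributes at most $4S\delta|E|$ symbols. Altogether, the number of double symbols is at most
\[
\frac{\Phi}{\Gamma}+4R\cdot4S\delta|E|=\Bigl(\frac1\Gamma+16\delta\Bigr)\Phi=\frac{2\Phi}{k^2}. \qedhere
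\]
\end{proof}

\subsubsection*{Proof of Proposition~\ref{pro:templates}}

Part (i) is Lemma~\ref{lem:align}. For (ii), suppose that a point is matched by $c$ templates. Then $c\le1+\binom c2$. Integrating over all points and using Lemma~\ref{lem:double}, we find that the matched measures for the $k$ templates add up to at most $\Phi+\binom k2\cdot2\Phi/k^2\le2\Phi$. The mismatches therefore add up to at least $(k-2)\Phi$. \qed

\subsection{From templates to jobs}\label{sec:jobs}

Take $K$ words over $[L]$, templates $\cT_1,\ldots,\cT_k$ of width $A$ and length $M\ge1$, and a positive integer $Q$. We build a job shop whose machines are the pairs $(t,Z)$, where $t\in[k]$, $Z\subseteq[L]$ and $|Z|\le A$. There are at most $k(L+1)^A$ of them.

For a letter $y$, list in some order the machines $(t,Z)$ with $y\notin Z$. The length $h$ of this list does not depend on $y$. For $g\in[h]$, the $g$-th \emph{tour} of $y$ is a sequence of $h$ unit operations that visits these machines in cyclic order, starting from the $g$-th. The jobs are as follows.
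\begin{itemize}
\item Each word gives $h$ \emph{fillers}. In the $g$-th filler, every letter is replaced by $Q$ repetitions of its $g$-th tour.
\item Each template $\cT_t$ gives a \emph{backbone}, in which every set $Z$ is replaced by an operation of length $hQ$ on the machine $(t,Z)$.
\end{itemize}
As in Section~\ref{sec:waves}, a schedule defines a timing of each template. For each $g$ it also defines timings of the words, through their $g$-th fillers. We write $\mis_g$ for the resulting mismatch.

\begin{lemma}\label{lem:jobs}
\begin{enumerate}
\item[(i)] An alignment in $s$ slots gives a schedule of makespan at most $hQs$.
\item[(ii)] For every schedule, with makespan $C$, and every $t\in[k]$,
\[
\frac{C}{hQ}\ \ge\ M+\frac1h\sum_{g=1}^h\sum_f\mis_g(f,\cT_t)-\frac{4KM}{Q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give each slot $hQ$ units of time, and process in it the parts of the jobs that correspond to its positions. Different backbones use different machines. If the slot holds a letter $y$ of a word, then the $h$ fillers of that word follow the same cyclic list from different starting points, so they never meet. They use only machines $(t,Z)$ with $y\notin Z$, whereas each backbone is on a machine $(t,Z)$ with $y\in Z$.

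(ii) Let $I$ be a block of $\cT_t$ with current set $Z$, where the final block is cut off at time $C$. Let $b$ be the processing that the backbone receives in $I$. Thus $b=hQ$, except that $b=0$ in the final block. The fillers receive at most $|I|-b$ units on the machine $(t,Z)$ in $I$. Every whole tour of a letter outside $Z$ uses this machine for one unit; this includes the final block, where $Z=\emptyset$. Each of the $hK$ fillers has at most two incomplete tours in $I$, by Observation~\ref{obs:two}, and a tour corresponds to measure $1/Q$. Hence $Q$ times the total mismatch in $I$ is at most $|I|-b+2hK$. Summing over the $M+1\le2M$ blocks gives
\[
Q\sum_g\sum_f\mis_g(f,\cT_t)\le C-hQM+4hKM. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:many}
For every $\varepsilon>0$ there is a constant $m$ such that $Jm|pmtn|C_{\max}$ has no polynomial-time $(2-\varepsilon)$-approximation algorithm, unless $\NP\subseteq\DT$.
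\end{theorem}

\begin{proof}
Choose $k\ge3$ with $(2-5/k)/(1+1/k)^2>2-\varepsilon$. Take the $K=|U|$ words and the $k$ templates of Proposition~\ref{pro:templates}. Encode them by Proposition~\ref{pro:encode}, with $\gamma=1/k$ and $\eta=1/(4kK)$. Then form the jobs as above, with $Q=16kK$; here $M=\ell N$. The numbers $A$ and $L$ depend only on $k$, and hence so does the number $m$ of machines. The instance has size $\Phi^{O(\log^*\Phi)}$. We take $hQ\ell$ as the unit of time.

In the positive case, split each slot of the alignment into $\ell$ slots. This gives an alignment of the encoded words and templates. By Lemma~\ref{lem:jobs}(i), there is a schedule of makespan at most $(1+1/k)^2\Phi$.

In the negative case, take any schedule. Apply Proposition~\ref{pro:templates}(ii) for each $g$, and average over $g$. We obtain an index $t$ with
\[
\frac1h\sum_g\sum_u\mis_g(f_u,\cT_t)\ge\Bigl(1-\frac2k\Bigr)\Phi .
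\]
By Lemma~\ref{lem:jobs}(ii), inequality \eqref{eq:encode} and the bounds $\Phi\le N\le4\Phi$, the makespan is at least
\[
N+\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac2k\Bigr)\Phi-K\eta N-\frac{4KN}{Q}
\ \ge\ \Phi+\Bigl(1-\frac3k\Bigr)\Phi-\frac{\Phi}{k}-\frac{\Phi}{k}
\ =\ \Bigl(2-\frac5k\Bigr)\Phi .
\]
So a $(2-\varepsilon)$-approximation distinguishes the two cases of Fact~\ref{fact:lc}. Since $\Phi$ is linear in $|E|$, this takes time $n^{O(\log^*n)}$ on a label cover instance of size $n$.
\end{proof}

Our reductions are deterministic. Theorems~\ref{thm:two} and~\ref{thm:many} therefore hold for randomized algorithms as well, with bounded-error probabilistic time in place of deterministic time. In this form Theorem~\ref{thm:many} matches the ratio $2+\varepsilon$ of \cite{BKS}.

\section{How many machines does NP-hardness require?}\label{sec:np}

The only part of the reduction that is not polynomial is the repeated use of Lemma~\ref{lem:step}. A constant number of steps already makes the alphabet, and with it the number of machines, very small.

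\begin{theorem}\label{thm:np}
For every $\varepsilon>0$ and every integer $r\ge1$, it is NP-hard to approximate $J|pmtn|C_{\max}$ within $2-\varepsilon$, even on instances of size $s$ with at most $\log^{(r)}s$ machines.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:many}, but perform only the first $r+2$ steps in the proof of Proposition~\ref{pro:encode}. We may assume that $\Phi$ exceeds any given constant, so that there are at least $r+2$ steps. Inequality \eqref{eq:encode} remains valid, since omitting steps only reduces the losses. The length $\ell$ is now polynomial in $\Phi$.

In the notation of that proof, the resulting alphabet has $L'=q_{t-r-2}^2$ letters. Since $\sqrt{q_{t-1}}<\Phi$, inequality \eqref{eq:tower} gives $L'\le(\log^{(r+1)}\Phi)^4$. The number of machines is at most $k(L'+1)^A$, which is at most $\log^{(r)}\Phi$ for large $\Phi$. The size of the instance is at least $\Phi$ and is polynomial in $\Phi$. The bounds on the makespan in the two cases are unchanged.
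\end{proof}

\section{Summary}

We have used the scales that critical jobs impose on a preemptive schedule to prove lower bounds for job shops. Unless $\NP\subseteq\DT$, the consequences are as follows:
\begin{itemize}
\item $Jm|pmtn|C_{\max}$ has no PTAS for any $m\ge2$. The case $m=2$ was the last one open, and for $m\ge3$ the assumption is weaker than before.
\item The infimum of the ratios that can be achieved for every fixed $m$ is $2$. The upper bound is that of \cite{BKS}, and randomized algorithms are covered under the randomized form of the assumption.
\end{itemize}
If $m$ may grow as an iterated logarithm, then $\mathrm P\ne\NP$ suffices to exclude every ratio below $2$.

The constant in Theorem~\ref{thm:two} is small, and the exact threshold for two machines, which lies below $1.45$, is not known. We also do not know whether the factor $\log^*n$ can be removed, that is, whether the problem is APX-hard for some fixed $m$. Finally, it remains open whether a constant ratio is possible when $m$ is unrestricted.

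\begin{thebibliography}{99}

\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237:123--134, 2000.

\bibitem{AJK} E.~J. Anderson, T.~S. Jayram, and T.~Kimbrel. Tighter bounds on preemptive job shop scheduling with two machines. \emph{Computing}, 67:83--90, 2001.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 45:501--555, 1998.

\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{Journal of the ACM}, 45:70--122, 1998.

\bibitem{BKS} N.~Bansal, T.~Kimbrel, and M.~Sviridenko. Job shop scheduling with unit processing times. \emph{Mathematics of Operations Research}, 31:381--389, 2006.

\bibitem{CCDK} B.~Chen, E.~Coffman, D.~Dereniowski, and W.~Kubiak. Structural properties of an open problem in preemptive scheduling. arXiv:1502.04600, 2015.

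\bibitem{FS} U.~Feige and C.~Scheideler. Improved bounds for acyclic job shop scheduling. \emph{Combinatorica}, 22:361--399, 2002.

\bibitem{Forney} G.~D. Forney. \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{GRT} V.~Guruswami, X.~Ren, and S.~Tang. Inapproximability of unique-machine precedence scheduling for unit-length jobs. arXiv:2607.26590, 2026.

\bibitem{JSS} K.~Jansen, R.~Solis-Oba, and M.~Sviridenko. Makespan minimization in job shops: a linear time approximation scheme. \emph{SIAM Journal on Discrete Mathematics}, 16:288--300, 2003.

\bibitem{LR} J.~K. Lenstra and A.~H.~G. Rinnooy Kan. Computational complexity of discrete optimization problems. \emph{Annals of Discrete Mathematics}, 4:121--140, 1979.

\bibitem{MS} M.~Mastrolilli and O.~Svensson. Hardness of approximating flow and job shop scheduling problems. \emph{Journal of the ACM}, 58(5), Article 20, 2011.

\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences}, 49:149--167, 1994.

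\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43:425--440, 1991.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27:763--803, 1998.

\bibitem{SW99} P.~Schuurman and G.~J. Woeginger. Polynomial time approximation algorithms for machine scheduling: ten open problems. \emph{Journal of Scheduling}, 2:203--213, 1999.

\bibitem{SW98} S.~V. Sevastianov and G.~J. Woeginger. Makespan minimization in preemptive two machine job shops. \emph{Computing}, 60:73--79, 1998.

\bibitem{SSW} D.~B. Shmoys, C.~Stein, and J.~Wein. Improved approximation algorithms for shop scheduling problems. \emph{SIAM Journal on Computing}, 23:617--632, 1994.

\bibitem{W} D.~P. Williamson, L.~A. Hall, J.~A. Hoogeveen, C.~A.~J. Hurkens, J.~K. Lenstra, S.~V. Sevast'janov, and D.~B. Shmoys. Short shop schedules. \emph{Operations Research}, 45:288--294, 1997.

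\end{thebibliography}

\end{document}
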